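\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3cm,right=2.5cm,left=2.5cm,bottom=2.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\oa}{\otimes_{\mathrm{alg}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\QG}{\hat{\mathcal{G}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\nn}{\mathbf{n}}
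\newcommand{\pp}{\mathfrak{p}}

\title{Quantum gauge symmetries of arbitrary real spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Bhowmick, D'Andrea, Das and D\k{a}browski constructed the quantum unitary group of a finite-dimensional $C^*$-algebra and computed the resulting quantum gauge group in several examples. We extend their construction to arbitrary real and complex algebras and arbitrary faithful states. For every real spectral triple over a complex algebra we characterize the quantum gauge group by a universal property, and we show that complexifying a real algebra does not change its quantum gauge group. We then compute the quantum gauge groups of all finite spectral triples, classify them up to isomorphism, and treat their products with a manifold. For the finite triple of the Standard Model the result is $A_u(1)*A_u(2)*A_u(3)$. Finally, we prove that prime real $C^*$-algebras have only classical compact symmetries, and we compute the quantum automorphism group of every finite-dimensional real $C^*$-algebra.
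\end{abstract}

\section{Introduction}

The internal symmetries of a real spectral triple $(\A,\HH,D,J)$ form its gauge group
\begin{equation}\label{eq:one}
\G(\A,J)=\{uJuJ^{-1}:u\in U(\A)\}\simeq U(\A)/U(Z)\;,\qquad Z=\{a\in\A:aJ=Ja^*\}\;,
\end{equation}
see \cite{CM,DS}. For a finite spectral triple this is the global gauge group of a particle model. Local gauge transformations appear after taking the product with a spin manifold, and then the algebra is infinite-dimensional.

A quantum version of \eqref{eq:one} was introduced in \cite{BDDD}, following the study of quantum isometries of the Standard Model in \cite{BDD}. The main result \cite[Thms.~3.5 and 3.16]{BDDD} concerns a \emph{finite-dimensional} complex or real $C^*$-algebra. It states that there is a universal quantum family of unitaries, and that it is a compact quantum group (CQG). The quantum gauge group $\QG(\A,J)$ is defined there as a subalgebra of this CQG. Generators for it are found for the Einstein--Yang--Mills systems and for two spectral triples related to the Standard Model. The same paper shows that the real algebras $M_n(\R)$, $M_n(\C)$ and $M_n(\Q)$ have only classical trace preserving quantum automorphisms.

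In this article we remove the restriction to finite dimensions, and replace the examples by general formulas. The results are the following.
\begin{enumerate}\itemsep=2pt
\item[i)] The quantum unitary group exists for every real algebra, and for every complex algebra with any faithful state. It is a pro-$C^*$-algebra satisfying Woronowicz's axioms. For a $C^*$-algebra, in the untwisted case, it is compact only in finite dimensions (Theorem \ref{thm:unitary}). One of the two invariance conditions imposed in \cite{BDDD} turns out to follow from the other (Prop.~\ref{prop:fd}).
\item[ii)] For every real spectral triple over a complex algebra, $\QG(\A,J)$ has a universal property of its own, and it is the quantum analogue of the quotient in \eqref{eq:one} (Theorem \ref{thm:gauge}).
\item[iii)] A real algebra and its complexification have the same quantum gauge group (Theorem \ref{thm:real}). The classical analogue of this statement is false already for $M_n(\R)$.
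\item[iv)] The quantum gauge group of a finite spectral triple is an explicit free product over the connected components of its Krajewski diagram (Theorem \ref{thm:finite}). We decide exactly when two of these are isomorphic (Theorem \ref{thm:class}). For the product with a manifold $M$ one obtains all maps from $M$ to the finite quantum gauge group, including those which classically cannot be lifted to unitaries (Theorem \ref{thm:local}).
\item[v)] A CQG coacting faithfully on a prime real $C^*$-algebra is commutative (Theorem \ref{thm:prime}). For a finite-dimensional real $C^*$-algebra, invariance of the trace is automatic and the quantum automorphism group is a free product of free wreath products (Theorem \ref{thm:aut}).
\end{enumerate}
As in \cite{BDDD}, quantum gauge groups are built from untwisted unitaries only. We do not treat their non-Kac deformations.

Let us indicate the closest earlier work. Pro-$C^*$-algebras \cite{Phi} with a coproduct appear in \cite{MM}, and universal quantum families of maps beyond finite dimensions are constructed in \cite{ST,FMP}. The completion used in i) is of this standard kind. The prototype of iii) is Banica's isomorphism $PA_o(n)\simeq PA_u(n)$ \cite{Ban,BV}; see also \cite{Gro} on projective versions. Our proof uses antidiagonal $2\times2$ matrices, a device of Bichon and Dubois-Violette \cite{BDV}. Concerning iv), the free unitary quantum groups are classified up to isomorphism in \cite{Wan02}. The Woronowicz subalgebras of these quantum groups and of their free products are listed in \cite{FW,HK}, by means of the fusion rules that we also use. Rigidity results in the spirit of v), with a Hopf algebra in place of a real algebra, are proved in \cite{KSW,Chi}.

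Sec.~\ref{sec:2} collects the background. Sec.~\ref{sec:3} deals with quantum unitary groups, Sec.~\ref{sec:4} with quantum gauge groups and the physical examples, and Sec.~\ref{sec:5} with quantum automorphisms.

Algebras, subalgebras and representations are unital. We write $\oa$ for the algebraic tensor product, $\ot$ for the minimal one, and $*$ for the full unital free product. The letters $K$ and $L$ denote complex Hilbert spaces, and $e_{ij}$ are matrix units.

\section{Quantum groups and spectral triples}\label{sec:2}

\subsection{Coefficients and slices}

We work in two settings at once. In the \emph{algebraic setting}, $\A$ is any $*$-algebra of bounded operators and $\bx$ means $\oa$. In the \emph{continuous setting}, $\A$ is a $C^*$-algebra and $\bx$ means $\ot$. The two agree when $\dim\A<\infty$. Unless a setting is specified, our statements hold in both.

Let $X\in\A\bx B(K)$. Its \emph{coefficients} are the operators $X_f=(f\ot\id)(X)$, and its \emph{slices} are the elements $(\id\ot\omega)(X)$, for bounded functionals $f$ and $\omega$. Either collection determines $X$. We regard $B(L,K)$ as a corner of $B(K\oplus L)$.

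Let $T:\A\to\A_1$ be bounded and linear. We say that $(T\ot\id)(X)$ \emph{exists} and equals $Y\in\A_1\bx B(K)$ if $Y_f=X_{f\circ T}$ for all $f$. Equivalently, $T$ maps each slice of $X$ to the corresponding slice of $Y$, and it is enough to check this for a separating set of functionals $\omega$. Existence is automatic in the algebraic setting.

\begin{lemma}\label{lem:basic}
\begin{enumerate}\itemsep=0pt
\item For each $f\in\A^*$ there are $f_k,f_k'\in\A^*$ such that $(XY)_f=\sum_kX_{f_k}Y_{f'_k}$, in norm, for all $K$ and all $X,Y\in\A\bx B(K)$. The analogous formula holds for slices.
\item If the slices of $X$ lie in a commutative $*$-subalgebra $C\subset\A$, closed in the continuous setting, then $X\in C\bx B(K)$.
\item Let $\phi$ be a representation on $K$ of a $C^*$-subalgebra $N\subset B(K')$. There is a representation $\rho$ of $B(K')$ on some $L\supset K$ such that $K$ reduces $\rho(N)$ and $\rho(q)|_K=\phi(q)$ for $q\in N$.
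\end{enumerate}
\end{lemma}

\begin{proof}
For 1, write $f=\langle\xi,\pi(\cdot)\eta\rangle$ for some representation $\pi$. Choose an orthonormal basis $(\zeta_k)$ and put $f_k=\langle\xi,\pi(\cdot)\zeta_k\rangle$, $f'_k=\langle\zeta_k,\pi(\cdot)\eta\rangle$. The partial sums are bounded by $\|\xi\|\|\eta\|\|X\|\|Y\|$, and they converge to $(XY)_f$ for elementary tensors. Hence they do so in general. For slices, exchange the two legs.

Point 2 is linear algebra in the algebraic setting. In the continuous one, consider the weak$^*$ compact set of states of $\A$ which restrict to characters of $C$. On this set $f\mapsto X_f$ is norm continuous and depends only on $f|_C$. It therefore descends to a continuous function on the spectrum of $C$. This is an element of $C\ot B(K)$ with the same slices as $X$.

Point 3 is \cite[2.10.2]{Dix}.
\end{proof}

\subsection{Compact and pro-$C^*$ quantum groups}

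A pro-$C^*$-algebra $Q$ is a $*$-algebra which is Hausdorff and complete for a directed family of seminorms $\|\phi_\lambda(\cdot)\|$, where the $\phi_\lambda$ are representations \cite{Phi}. Every continuous representation factors through the closure of some $\phi_\lambda(Q)$. We denote by $Q\ot Q$ the completion of $Q\oa Q$ for the representations $\phi_\lambda\ot\phi_\lambda$.

\begin{df}
A \emph{pro-$C^*$ quantum group} is a pro-$C^*$-algebra $Q$ with a continuous coassociative $*$-homomorphism $\Delta:Q\to Q\ot Q$, such that $\Delta(Q)(1\ot Q)$ and $(Q\ot1)\Delta(Q)$ span dense subspaces.
\end{df}

When $Q$ is a $C^*$-algebra, this is Woronowicz's definition of a CQG \cite{Wor}. We will use the CQG $A_u(n)$, universally generated by the entries of an $n\times n$ matrix $u$ with $u$ and $u^t$ unitary \cite{Wan95}. We will also use the quantum permutation group $A_s(n)$, universally generated by a magic unitary, that is, a matrix of projections whose rows and columns sum to $1$ \cite{Wan98}.

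\subsection{Real algebras and real spectral triples}

Let $\A\subset B(\HH)$ be a real $*$-algebra. Its complexification $\A_\C=\A\ot_\R\C$ is faithfully represented on $\HH\oplus\overline{\HH}$. We call $\pi$ the representation on the first summand; its image is $\A+i\A$. Let $\sigma$ be the antilinear automorphism of $\A_\C$ fixing $\A$. Then $\tau(a)=\sigma(a^*)$ is a linear $*$-anti-automorphism, and we put
$$
(\sigma\ot*)(X):=(\tau\ot\id)(X^*)\;.
$$

Of the axioms of a real spectral triple $(\A,\HH,D,J)$ we use only these: $J$ is antiunitary, $J^2=\pm1$, and $\A$ commutes with $J\A J^{-1}$. In the continuous setting the algebra is replaced by its norm closure. For $a\in B(\HH)$ let
$$
a^\circ=Ja^*J^{-1}\;.
$$
This is a linear $*$-anti-automorphism with $a^{\circ\circ}=a$. For $X\in B(\HH)\bx B(K)$ we write $X^\circ=(\circ\ot\id)(X)$ when this exists. Then $X^{*\circ}=X^{\circ*}$. If $X^\circ$ and $Y^\circ$ exist, Lemma \ref{lem:basic}(1) for slices gives
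\begin{equation}\label{eq:rule}
(XY)^\circ=X^\circ Y^\circ\qquad\text{whenever the slices of $X$ commute with those of $Y$.}
\end{equation}

\section{Quantum unitary group of an arbitrary algebra}\label{sec:3}

\subsection{Definition and existence}

\begin{df}\label{df:fam}
We consider three types of \emph{quantum families of unitaries} on a Hilbert space $K$.
\begin{itemize}\itemsep=2pt
\item[\rm(S)] Let $\A$ be complex and $\varphi$ a faithful state, with GNS representation $\pi_\varphi$ and cyclic vector $\Omega$. A family is a unitary $U\in\A\bx B(K)$ for which there is a unitary $\bar U\in\pi_\varphi(\A)'\bx B(K)$ with
\begin{equation}\label{eq:S}
\bar U(\Omega\ot\xi)=U^*(\Omega\ot\xi)\;,\qquad\xi\in K\;.
\end{equation}
\item[\rm(R)] Let $\A$ be real and $F\in\A_\C$ invertible. A family is a unitary $U\in\A_\C\bx B(K)$ with $(\sigma\ot*)(U)=F^{-1}UF$. In this case we put $\bar U=U$.
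\item[\rm(B)] Let $\A$ be complex. A family, or \emph{biunitary}, is a unitary $U\in\A\bx B(K)$ such that $\bar U=(T\ot\id)(U^*)$ exists and is unitary, where $T:\A\to\A^{\mathrm{op}}$ is the identity map.
\end{itemize}
The \emph{untwisted} cases are {\rm(S)} with $\varphi$ tracial, {\rm(R)} with $F=1$, and {\rm(B)}.
\end{df}

Type (R) is \cite[Def.~3.13]{BDDD} without the dimension hypothesis. In type (S) the operator $\bar U$ is unique, because $\Omega$ separates $\pi_\varphi(\A)'$. The unitary $U\bar U$ sends $a\Omega\ot\xi$ to $\Ad_U(a)(\Omega\ot\xi)$, where $\Ad_U(a)=U(a\ot1)U^*$, so that $\Ad_U$ preserves $\varphi$. We compare type (S) with \cite[Def.~3.2]{BDDD} in Sec.~\ref{sec:3.2}. Type (B) is a form of the tracial case which does not need a trace.

Fix one type. Let $Q_U\subset B(K)$ be the $C^*$-algebra generated by the coefficients of a family $U$.

\begin{lemma}\label{lem:ops}
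The coefficients of $\bar U$ and those of $U^*$ have the same closed linear span. The following operations preserve families and commute with $U\mapsto\bar U$: finite direct sums, application of $\id\ot\rho$ for a representation $\rho$ of $B(K)$, restriction to a subspace reducing $Q_U$, and the product $U\times U':=U_{(12)}U'_{(13)}$.
\end{lemma}

\begin{proof}
In types (R) and (B) we have $\bar U=(T\ot\id)(U^*)$ with $T$ injective and antimultiplicative; for (R) take $T=F\tau(\cdot)F^{-1}$. In type (S), corresponding slices $y$ of $\bar U$ and $a$ of $U^*$ satisfy $y\Omega=a\Omega$. In all cases, a slice of $\bar U$ vanishes if and only if the corresponding slice of $U^*$ does. The first claim follows by the Hahn--Banach theorem.

The definition of a family consists of unitarity and of linear relations between the coefficients of $\bar U$ and $U^*$. The first three operations preserve both. For the product in types (R) and (B), slicing with product functionals gives $(T\ot\id)(U'^*_{(13)}U^*_{(12)})=\bar U_{(12)}\bar U'_{(13)}$. In type (S) the operators $\bar U_{(12)}$ and $U'^*_{(13)}$ commute, so for $\xi\in K\ot K'$
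$$
\bar U_{(12)}\bar U'_{(13)}(\Omega\ot\xi)=U'^*_{(13)}\bar U_{(12)}(\Omega\ot\xi)=(U\times U')^*(\Omega\ot\xi)\;.
$$
This concludes the proof.
\end{proof}

\begin{thm}\label{thm:unitary}
For each type in Def.~\ref{df:fam} there is a pro-$C^*$ quantum group $Q_u$, topologically generated by elements $u_f$, with the following properties.
\begin{enumerate}\itemsep=0pt
\item The formula $\phi_U(u_f)=U_f$ gives a bijection $U\mapsto\phi_U$ from the families on $K$ to the continuous representations of $Q_u$ on $K$. Moreover $(\phi_U\ot\phi_{U'})\Delta=\phi_{U\times U'}$.
\item Suppose that $\A$ is a real or complex $C^*$-algebra and that we are in an untwisted case. Then $Q_u$ is a CQG if and only if $\dim\A<\infty$.
\end{enumerate}
\end{thm}

In particular, a family with coefficients in a $C^*$-algebra $Q$ comes from a unique continuous $*$-homomorphism $Q_u\to Q$. We call $Q_u$ the \emph{quantum unitary group}. In the untwisted cases its continuous characters form the group $U(\A)$.

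\begin{proof}
Each family $U$ defines a representation $\phi_U$ of the free $*$-algebra on symbols $u_f$. The seminorms $\|\phi_U(\cdot)\|$ form a set, which is directed because of direct sums. Let $Q_u$ be the Hausdorff completion. A continuous representation $\phi$ of $Q_u$ on $K$ factors through some $Q_U$. Apply Lemma \ref{lem:basic}(3) to $N=Q_U$. By Lemma \ref{lem:ops}, the restriction of $(\id\ot\rho)(U)$ to $K$ is a family, and its coefficients are the $\phi(u_f)$. This gives the bijection.

In the notation of Lemma \ref{lem:basic}(1), put $\Delta(u_f)=\sum_ku_{f_k}\ot u_{f'_k}$. By that lemma the series converges in $Q_u\ot Q_u$, and $(\phi_U\ot\phi_{U'})\Delta=\phi_{U\times U'}$ on the free algebra. Hence $\Delta$ extends continuously to $Q_u$. It is coassociative because $\times$ is associative.

The density conditions can be checked in each representation $\phi_U\ot\phi_U$. Let $N$ be the closed span of $Q_{U\times U}(1\ot Q_U)$. It is a left $Q_{U\times U}$-module and a right $(1\ot Q_U)$-module. It follows that $\{q\in Q_U:q\ot1\in N\}$ is a closed subalgebra of $Q_U$. We have
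$$
U_{(12)}=(U\times U)\,U_{(13)}^*\;,\qquad \bar U_{(12)}=\overline{U\times U}\;\bar U_{(13)}^*\;.
$$
By Lemmas \ref{lem:basic}(1) and \ref{lem:ops}, this subalgebra contains the coefficients of $U$ and their adjoints. So it is all of $Q_U$, and $N=Q_U\ot Q_U$. The other density condition follows in the same way from $U_{(13)}=U_{(12)}^*(U\times U)$.

If $\dim\A<\infty$, infinite direct sums of families are families. Then there is a largest seminorm, and $Q_u$ is a $C^*$-algebra.

Conversely, in the situation of 2, let $Q_u$ be a $C^*$-algebra and $\phi_{U_0}$ a faithful representation. The set $\Sigma=\{(\id\ot\omega)(U_0):\|\omega\|\leq1\}$ is totally bounded, since $U_0$ is a norm limit of finite sums of elementary tensors. Every $\phi_U$ factors through $\phi_{U_0}$, so $\Sigma$ contains the slices of every family by functionals of norm at most one. In the complex case, each unitary of $\A$ is a family. In the real case, each unitary $u\in\A_\C$ is such a slice of the family $u\ot e_{12}+\sigma(u)\ot e_{21}$. Thus the unitary group of $\A$, respectively $\A_\C$, is totally bounded. Every contraction is half a sum of four unitaries, so the unit ball is totally bounded and the dimension is finite.
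\end{proof}

\subsection{Comparison with the finite-dimensional definition}\label{sec:3.2}

Let $\A$ be complex and finite-dimensional, and $\varphi=\tr(R\,\cdot\,)$. In \cite[Def.~3.2]{BDDD} a unitary $U$ is subjected to two conditions: (i) $\Ad_U$ preserves $\tr(R\,\cdot\,)$, and (ii) $\Ad_{U^*}$ preserves $\tr(R^{-1}\cdot\,)$.

\begin{prop}\label{prop:fd}
Condition {\rm(i)} implies condition {\rm(ii)}, and it holds if and only if $U$ is a family of type {\rm(S)}.
\end{prop}

\begin{proof}
All conditions split over the simple summands. So let $\A=M_n(\C)$, $U=\sum e_{ij}\ot u_{ij}$ and $R=\mathrm{diag}(r_1^2,\ldots,r_n^2)$ with $r_i>0$. Realize the GNS space as $M_n(\C)$ with $\Omega=R^{1/2}$, and use right multiplication by $e_{ji}$ as the $(i,j)$ matrix unit of the commutant. The unique solution $\bar U$ of \eqref{eq:S} is then the matrix $w=(r_iu_{ij}^*r_j^{-1})$. Conditions (i) and (ii) read
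$$
\sum\nolimits_ir_i^2u_{ij}u_{il}^*=\delta_{jl}r_j^2\;,\qquad\sum\nolimits_jr_j^{-2}u_{ij}^*u_{kj}=\delta_{ik}r_i^{-2}\;,
$$
that is, $w^*w=1$ and $ww^*=1$. Assume (i). Then $p=1-ww^*$ is positive, and
$$
\sum\nolimits_ir_i^{-2}p_{ii}=\sum\nolimits_ir_i^{-2}-\sum\nolimits_jr_j^{-2}\sum\nolimits_iu_{ij}^*u_{ij}=0\;.
$$
Hence $p=0$.
\end{proof}

So in finite dimensions Theorem \ref{thm:unitary} gives back the CQGs of \cite{BDDD}. For $\A=\bigoplus_iM_{n_i}(\C)$ and type (B), $Q_u$ is $*_iA_u(n_i)$.

\begin{rem}
In infinite dimensions, invariance of $\varphi$ alone does not imply (S). Let $s_1,s_2$ generate the Cuntz algebra $\mathcal O_2$, and let $\varphi$ be its canonical state, so that $\varphi(s_ias_j^*)=\frac12\delta_{ij}\varphi(a)$. The element $U=\sum_is_i\ot s_i^*$ is unitary, and $\Ad_U(a)=\sum_is_ias_i^*\ot1$ preserves $\varphi$. However, all the vectors $\Ad_U(a)(\Omega\ot\xi)$ are orthogonal to $s_1s_2^*\Omega\ot K$.
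\end{rem}

\section{Quantum gauge group of a real spectral triple}\label{sec:4}

\subsection{The case of complex algebras}

Let $(\B,\HH,D,J)$ be a real spectral triple over a complex algebra, and let $Q_u(\B)$ be the quantum unitary group of type (B). A unitary $U\in\B\bx B(K)$ is a biunitary exactly when $U^\circ$ exists and is unitary. We put
$$
V_U=U\,U^{\circ*}\in B(\HH)\bx B(K)\;.
$$
For $U=\sum a_i\ot q_i$ this is $\sum a_iJa_jJ^{-1}\ot q_iq_j^*$, the operator of \cite[Prop.~4.3]{BDDD}. By Lemma \ref{lem:basic}(1), for each $f\in B(\HH)^*$ there is $v_f\in Q_u(\B)$ with $\phi_U(v_f)=(V_U)_f$ for all $U$.

\begin{df}
The \emph{quantum gauge group} $\QG(\B,J)$ is the closed $*$-subalgebra of $Q_u(\B)$ generated by the elements $v_f$.
\end{df}

Since $U'_{(13)}$ commutes with $U^{\circ*}_{(12)}$, we have $V_{U\times U'}=V_U\times V_{U'}$. Therefore $\Delta(v_f)=\sum_kv_{f_k}\ot v_{f'_k}$. By \eqref{eq:rule} we have $V_U^\circ=V_U^*$, so the set of coefficients of $V_U$ is self-adjoint. The density argument in the proof of Theorem \ref{thm:unitary} now applies to $V_U$, and $\QG(\B,J)$ is a pro-$C^*$ quantum group.

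We denote by $G_U\subset Q_U$ the $C^*$-algebra generated by the coefficients of $V_U$. As in \eqref{eq:one}, let $Z=\{z\in\B:z^\circ=z\}$. This is a central $*$-subalgebra of $\B$.

A representation of $\QG(\B,J)$ need not extend to a representation of $Q_u(\B)$ on the same space. To describe all of them we replace unitaries by coisometries.

\begin{df}\label{df:gauge}
A \emph{gauge family} on $K$ is a unitary $V\in B(\HH)\bx B(K)$ of the form $V=XX^{\circ*}$, where $X\in\B\bx B(L,K)$ for some $L$, the element $X^\circ$ exists, and
\begin{equation}\label{eq:coiso}
XX^*=X^\circ X^{\circ*}=1\;.
\end{equation}
\end{df}

\begin{lemma}\label{lem:key}
Let $X\in\B\bx B(L,K)$ satisfy \eqref{eq:coiso}. Then $XX^{\circ*}$ is unitary if and only if $X^*X=X^{\circ*}X^\circ$. In this case $X^*X\in Z\bx B(L)$.
\end{lemma}

\begin{proof}
The elements $P=X^*X$ and $P'=X^{\circ*}X^\circ$ are projections. For $V=XX^{\circ*}$ we have
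$$
1-VV^*=X(1-P')X^*\;,\qquad 1-V^*V=X^\circ(1-P)X^{\circ*}\;.
$$
These vanish if and only if $P\leq P'$ and $P'\leq P$, respectively.

Suppose that $P=P'$. Then the slices of $P$ lie in $C=\B\cap\B^\circ$. This algebra is central in $\B$, and $\circ$ restricts to a $*$-automorphism of it. By Lemma \ref{lem:basic}(2), $P\in C\bx B(L)$, so $P^\circ$ exists and is a projection. From $X=XP$ and \eqref{eq:rule} we get $X^\circ=X^\circ P^\circ$. Multiplying by $X^{\circ*}$ gives $P=PP^\circ$. Applying \eqref{eq:rule} again,
$$
P^\circ=P^\circ P=(PP^\circ)^*=P\;.
$$
So the slices of $P$ lie in $Z$, and Lemma \ref{lem:basic}(2) finishes the proof.
\end{proof}

\begin{thm}\label{thm:gauge}
Let $(\B,\HH,D,J)$ be any real spectral triple over a complex algebra.
\begin{enumerate}\itemsep=0pt
\item The assignment $v_f\mapsto V_f$ gives a bijection from the gauge families $V$ on $K$ to the continuous representations of $\QG(\B,J)$ on $K$.
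\item An element $q\in Q_u(\B)$ belongs to $\QG(\B,J)$ if and only if $\phi_{Uz}(q)=\phi_U(q)$ for every $K$, every biunitary $U\in\B\bx B(K)$ and every unitary $z\in Z\bx B(K)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\phi$ be a continuous representation of $\QG(\B,J)$ on $K$. It factors through some $G_U$. Apply Lemma \ref{lem:basic}(3) to $N=G_U$, put $U'=(\id\ot\rho)(U)$, and let $p:L\to K$ be the orthogonal projection. Then $X=pU'$ satisfies \eqref{eq:coiso}, and $XX^{\circ*}=pV_{U'}p^*$. This operator is unitary because $K$ reduces $G_{U'}$, and its coefficients are the $\phi(v_f)$.

Conversely, let $V=XX^{\circ*}$ be a gauge family and $P=X^*X$. By Lemma \ref{lem:key}, $P=P^\circ=X^{\circ*}X^\circ$. On $K\oplus L$ consider the Halmos dilation
$$
W=\begin{pmatrix}0&X\\X^*&1-P\end{pmatrix}\;,\qquad\text{for which}\qquad
W^\circ=\begin{pmatrix}0&X^\circ\\X^{\circ*}&1-P\end{pmatrix}\;.
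$$
Since $X(1-P)=X^\circ(1-P)=0$, both matrices are unitary, and
$$
V_W=\begin{pmatrix}V&0\\0&X^*X^\circ+1-P\end{pmatrix}\;.
$$
So $K$ reduces $\phi_W(\QG(\B,J))$, and the restriction to $K$ sends $v_f$ to $V_f$. As the $v_f$ generate, this proves 1.

For 2, note that $(Uz)^\circ=U^\circ z$ by \eqref{eq:rule}. Hence $Uz$ is a biunitary and $V_{Uz}=V_U$, so all elements of $\QG(\B,J)$ have the invariance property.

Now let $q$ have this property. We must show that $\phi_U(q)\in G_U$ for every $U$, since $q$ can then be approximated in every seminorm by polynomials in the $v_f$. By Theorem \ref{thm:unitary} we may assume that $Q_U$ is in its universal representation. In that case $G_U''\cap Q_U=G_U$, by the Hahn--Banach theorem.

Let $p\in G_U'$ be a projection and $t=1-2p$. Regard $X=pU$ as an element of $\B\bx B(K,pK)$. It satisfies \eqref{eq:coiso}, and $XX^{\circ*}=pV_Up$ is unitary on $\HH\ot pK$. Lemma \ref{lem:key} gives $U^*pU\in Z\bx B(K)$. Thus $z=U^*tUt$ is a unitary in $Z\bx B(K)$, and $Uz=tUt$. Consequently
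$$
t\phi_U(q)t=\phi_{Uz}(q)=\phi_U(q)\;.
$$
So $\phi_U(q)$ commutes with all projections of $G_U'$, and it lies in $G_U''\cap Q_U=G_U$.
\end{proof}

\begin{cor}\label{cor:char}
The continuous characters of $\QG(\B,J)$ are the operators $\sum_kx_kJx_kJ^{-1}$, where $x_k\in\B$ and
$$
\sum\nolimits_kx_kx_k^*=1\;,\qquad x_k^*x_l=x_lx_k^*\in Z\quad\text{for all }k,l\;.
$$
The sums are finite in the algebraic setting and norm convergent in the continuous one. If $\dim Z<\infty$, the group of continuous characters is $\G(\B,J)$.
\end{cor}

\begin{proof}
For $K=\C$ the element $X$ is a row $(x_k)$, and \eqref{eq:coiso} says that $\sum x_kx_k^*=\sum x_k^*x_k=1$. The equality $X^*X=X^{\circ*}X^\circ$ says that $x_k^*x_l=(x_lx_k^*)^\circ$. By Lemma \ref{lem:key} this is equivalent to $x_k^*x_l=x_lx_k^*\in Z$.

Let $\dim Z<\infty$. For each minimal projection $e\in Z$ choose $k$ with $ex_k\neq0$. A scalar multiple $u_e$ of $ex_k$ is a unitary of $e\B$, and $ex_l=u_e(u_e^*x_l)\in\C u_e$ for all $l$. Since $JeJ^{-1}=e$, the character equals $uJuJ^{-1}$ with $u=\sum_eu_e$.
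\end{proof}

\subsection{The case of real algebras}

Let now $(\A,\HH,D,J)$ be a real spectral triple over a real algebra, and put $\B=\pi(\A_\C)=\A+i\A$. Since $\tau$ is a $*$-isomorphism $\A_\C^{\mathrm{op}}\to\A_\C$, a unitary $U\in\A_\C\bx B(K)$ is a biunitary if and only if $U^\sigma:=(\sigma\ot*)(U)$ exists and is unitary. In particular, families of type (R) with $F=1$ are biunitaries.

For a biunitary $U$ of $\A_\C$, the element $(\pi\ot\id)(U)$ is a biunitary of $\B$, and we put $V_U:=V_{(\pi\ot\id)(U)}$. As before, the coefficients of these operators define a closed subalgebra $\QG(\A_\C,J)$ of $Q_u(\A_\C)$. They also define a closed subalgebra $\QG(\A,J)$ of the quantum unitary group of $\A$ of type (R) with $F=1$. In finite dimensions, $\QG(\A,J)$ is the quantum gauge group of \cite[Def.~4.4]{BDDD}.

\begin{thm}\label{thm:real}
For every real spectral triple, $v_f\mapsto v_f$ defines an isomorphism of pro-$C^*$ quantum groups
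$$
\QG(\A,J)\simeq\QG(\A_\C,J)\;.
$$
If $\ker\pi=e\A_\C$ for a central projection $e$, the same assignment gives $\QG(\A,J)\simeq\QG(\B,J)$. This applies to every finite spectral triple.
\end{thm}

\begin{proof}
Each of the three algebras is the Hausdorff completion of the free $*$-algebra on the symbols $v_f$, for the representations $v_f\mapsto V_f$ with $V$ in a certain class. The three classes satisfy $\mathcal V(\A)\subset\mathcal V(\A_\C)\subset\mathcal V(\B)$, and the three coproducts are given by the same formula.

Let $U$ be a biunitary of $\A_\C$ on $K$. On $K\oplus K$ put
$$
W=\begin{pmatrix}0&U\\U^\sigma&0\end{pmatrix}\;.
$$
Then $W$ is unitary, $W^\sigma=W$, and $V_W=V_U\oplus V_{U^\sigma}$. So every member of $\mathcal V(\A_\C)$ is a direct summand of a member of $\mathcal V(\A)$, and the two classes define the same topology.

Let $\ker\pi=e\A_\C$, and let $s:\B\to(1-e)\A_\C$ be the inverse of $\pi$. A biunitary $U$ of $\B$ lifts to the biunitary $(s\ot\id)(U)+e\ot1$ of $\A_\C$. Hence $\mathcal V(\A_\C)=\mathcal V(\B)$.
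\end{proof}

\begin{rem}
The second statement fails without a hypothesis on $\ker\pi$, at least in the algebraic setting. On $\ell^2(\Z)\oplus\ell^2(\mathbb N)$ let $u=(\text{bilateral shift})\oplus1$ and $s=1\oplus(\text{unilateral shift})$. Let $\B$ be the $*$-algebra generated by $u$, $s$ and the ideal $\mathcal F$ of finite matrices. It acts on the space $\HH$ of Hilbert--Schmidt operators. We obtain a real spectral triple with $J\xi=\xi^*$ and $D\xi=N\xi+\xi N$, where $Ne_n=|n|e_n$.

The quotient $\B/\mathcal F$ is the $*$-subalgebra of $\C[z^{\pm1}]^2$ generated by $(z,1)$ and $(1,z)$. It has an antilinear $*$-automorphism exchanging these generators. Let $\A\subset\B$ be the preimage of the fixed algebra, so that $\A+i\A=\B$.

Suppose that $uJuJ^{-1}$ defines a continuous character of $\QG(\A,J)$. The first paragraph of the proof of Theorem \ref{thm:gauge} gives finitely many $x_k\in\A_\C$ with $\sum x_kx_k^*=\sum x_k^*x_k=1$ and $\sum\pi(x_k)\xi\pi(x_k)^*=u\xi u^*$ for all $\xi\in\HH$. Taking rank one projections for $\xi$, we find $\pi(x_k)=\lambda_ku$ with $\sum|\lambda_k|^2=1$. Then $y_k=\pi(\sigma(x_k))$ lies in $\bar\lambda_ks+\mathcal F$, and
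$$
0=\tr\sum\nolimits_k[y_k^*,y_k]=\tr\,[s^*,s]=1\;,
$$
a contradiction.
\end{rem}

\subsection{Finite spectral triples}

Consider a finite real spectral triple over a real or complex algebra $\A$. Write $\B=\A+i\A=\bigoplus_{i\in I}M_{n_i}(\C)$, with minimal central projections $e_i$. Join $i$ and $j$ by an edge when $e_ie_j^\circ\neq0$. This symmetric relation records the nodes of the Krajewski diagram \cite{Kra} of $\B$. By the \emph{components} of the triple we mean the connected components of the resulting graph on $I$.

For a nonempty finite multiset $\nn=\{n_1,\ldots,n_k\}$ of positive integers, let $u^i$ be the fundamental matrix of the $i$-th factor of $A_u(n_1)*\cdots*A_u(n_k)$. We denote by $PA_u(\nn)$ the $C^*$-subalgebra generated by all products $u^i_{ab}(u^j_{cd})^*$. It is the projective version of this free product.

\begin{thm}\label{thm:finite}
For a component $c$ let $\nn_c$ be the multiset $\{n_i:i\in c\}$. Then
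$$
\QG(\A,J)\simeq *_c\,PA_u(\nn_c)\;,
$$
and the group of characters of this CQG is $\G(\B,J)$. Furthermore,
\begin{equation}\label{eq:absorb}
PA_u(1,n_2,\ldots,n_k)\simeq A_u(n_2)*\cdots*A_u(n_k)\;.
\end{equation}
\end{thm}

\begin{proof}
By Theorem \ref{thm:real} we may replace $\A$ with $\B$. The claim about characters is then Cor.~\ref{cor:char}. The universal biunitary is $U=\sum e^i_{ab}\ot u^i_{ab}$, with coefficients in $*_iA_u(n_i)$, and
$$
e_ie_j^\circ\,V_U=\sum\nolimits_{a,b,c,d}e^i_{ab}(e^j_{cd})^{\circ*}\ot u^i_{ab}(u^j_{cd})^*\;.
$$
If $e_ie_j^\circ\neq0$, the first legs are linearly independent, because $M_{n_i}(\C)\ot M_{n_j}(\C)^{\mathrm{op}}$ is simple. So the coefficients of $V_U$ are spanned by the products $u^i_{ab}(u^j_{cd})^*$ with $i,j$ adjacent. Every vertex is adjacent to some vertex, and
$$
\sum\nolimits_m u^i_{ab}(u^j_{m1})^*\;u^j_{m1}(u^l_{cd})^*=u^i_{ab}(u^l_{cd})^*\;.
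$$
It follows that $u^i_{ab}(u^l_{cd})^*$ is a polynomial in the coefficients of $V_U$ whenever $i$ and $l$ lie in the same component. Hence $\QG(\B,J)$ is generated by the subalgebras $PA_u(\nn_c)\subset*_{i\in c}A_u(n_i)$. A full free product of unital inclusions is injective \cite{ADEL}, which proves the first formula.

For \eqref{eq:absorb}, let $z$ be the unitary generator of $A_u(1)$. The matrices $u^iz^*$, $i\geq2$, are biunitary corepresentations, and their entries generate the left hand side. So $u^i\mapsto u^iz^*$ defines a surjective CQG morphism from the right hand side to the left. Setting $z=1$ gives a left inverse.
\end{proof}

We now show that \eqref{eq:absorb} accounts for all coincidences among these quantum groups.

\begin{thm}\label{thm:class}
The quantum gauge groups of finite real spectral triples are exactly the CQGs
\begin{equation}\label{eq:normal}
A_u(m_1)*\cdots*A_u(m_r)*PA_u(\nn_1)*\cdots*PA_u(\nn_s)\;,
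\end{equation}
where $r,s\geq0$, $m_i\geq1$, and each $\nn_t$ is a nonempty multiset of integers $\geq2$. Two of them are isomorphic if and only if they have the same multisets $\{m_1,\ldots,m_r\}$ and $\{\nn_1,\ldots,\nn_s\}$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:finite}, every such quantum gauge group has the form \eqref{eq:normal}. The block diagonal subalgebra of $M_N(\C)$ with block sizes $\nn$, acting on $\HH=M_N(\C)$ with $J\xi=\xi^*$ and $D=0$, gives $PA_u(\nn)$. Direct sums of triples give free products, and $A_u(m)\simeq PA_u(1,m)$. So all the CQGs \eqref{eq:normal} occur. It remains to recover the two multisets from the fusion rules and the dimensions.

Regard \eqref{eq:normal} as a subalgebra of $*_{i\in I}A_u(n_i)$. Here $I=I_0\sqcup I_1\sqcup\cdots\sqcup I_s$, where $I_0$ indexes the $m$'s and $I_t$ indexes $\nn_t$. Let $\Lambda$ be the monoid generated by letters $x_i,\bar x_i$, with the sole relations $x_i\bar x_i=\bar x_ix_i=1$ when $n_i=1$. Its group of units $\Gamma$ is free on the $x_i$ with $n_i=1$. By \cite[Th\'eor\`eme 1]{Ban} and \cite[Thm.~3.10]{Wan95}, the irreducible corepresentations of $*_iA_u(n_i)$ are labelled by $\Lambda$, with $x_i$ labelling $u^i$. Conjugation reverses words and exchanges $x_i$ with $\bar x_i$. The fusion rule is
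\begin{equation}\label{eq:fusion}
a\ell g\ot g^{-1}\bar\ell b=a\ell\bar\ell b\oplus(a\ot b)
\end{equation}
for $a,b\in\Lambda$, $g\in\Gamma$ and $\ell$ a noninvertible letter. For all other pairs, $w\ot w'=ww'$.

Let $S$ consist of the noninvertible letters $x_i,\bar x_i$ with $i\in I_0$, and of the words $y_{ij}=x_i\bar x_j$ with $i,j$ in a common $I_t$, $t\geq1$. The submonoid $\Lambda'$ generated by $\Gamma$ and $S$ is closed under conjugation and under \eqref{eq:fusion}. Since $ww'$ always occurs in $w\ot w'$, the set $\Lambda'$ labels the irreducible corepresentations of \eqref{eq:normal}. It is the free product of $\Gamma$ and the free monoid on $S$.

We claim that $ww'$ is the unique summand of largest dimension in $w\ot w'$. By \eqref{eq:fusion} and induction, it is enough to show that $\dim(a\ell\bar\ell b)>\dim(ab)$. Write $a\ell\bar\ell b=a'hb'$ in reduced form, where $h$ is the longest subword containing the displayed $\ell\bar\ell$ in which $\ell$ and $\bar\ell$ alternate. By maximality, $a'hb'=a'\ot h\ot b'$. On the other hand $ab=a'h'b'$ occurs in $a'\ot h'\ot b'$, where $h'$ is alternating and shorter than $h$ by two letters. With $n=\dim\ell\geq2$, the dimensions $d_k$ of alternating words of length $k$ satisfy $d_0=1$, $d_1=n$ and $d_{k+1}=nd_k-d_{k-1}$. They increase strictly, and the claim follows.

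Therefore the monoid $\Lambda'$ is an invariant of the CQG. The rank of its group of units $\Gamma$ is the number of $m$'s equal to $1$. Call \emph{atom} a nonunit of $\Lambda'$ which is not a product of two nonunits. The atoms form the distinct double cosets $\Gamma w\Gamma$ with $w\in S$. By \eqref{eq:fusion},
$$
x_i\ot\bar x_i=x_i\bar x_i\oplus1\;,\qquad y_{ij}\ot\overline{y_{ij}}=y_{ij}y_{ji}\oplus y_{ii}\oplus1\;.
$$
So the double cosets of atoms $w$ for which $w\ot\bar w$ has two summands are those of $x_i$ and $\bar x_i$, $i\in I_0$. Their dimensions list the $m$'s greater than $1$, each twice.

For any other atom $w\in\Gamma y_{ij}\Gamma$, the unique atom in $w\ot\bar w$ lies in $\Gamma y_{ii}\Gamma$, and the unique atom in $\bar w\ot w$ lies in $\Gamma y_{jj}\Gamma$. This recovers the set $I_1\sqcup\cdots\sqcup I_s$ together with its partition. Finally, $\dim y_{ii}=n_i^2-1$ determines $n_i$.
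\end{proof}

\subsection{Almost commutative spectral triples}

Let $M$ be a closed Riemannian spin manifold and $(\A_I,\HH_I,D_I,J_I)$ a finite real spectral triple. Their product has algebra $\A=C^\infty(M,\R)\ot_\R\A_I$. Write $\mathcal E=C^\infty(M)$ in the algebraic setting and $\mathcal E=C(M)$ in the continuous one. Then $\B=\mathcal E\oa\B_I$, and $(h\ot b)^\circ=h\ot b^\circ$. The kernel of $\pi$ is generated by a central projection of $(\A_I)_\C$, so $\QG(\A,J)\simeq\QG(\B,J)$ by Theorem \ref{thm:real}.

\begin{thm}\label{thm:local}
The continuous representations of $\QG(\A,J)$ on $K$ correspond to the functions $V\in\mathcal E\bx B(\HH_I\ot K)$ such that $V(x)$ is a gauge family of $\B_I$ for every $x\in M$. In particular, the continuous characters of $\QG(\A,J)$ are all the smooth, respectively continuous, maps $M\to\G(\B_I,J_I)$.
\end{thm}

\begin{proof}
Evaluating Def.~\ref{df:gauge} at the points of $M$ shows that every gauge family of $\B$ is such a function. For the converse we must choose the coisometry $X$ smoothly in $x$.

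Let $U$ be the universal biunitary of $\B_I$. For each component $c$ choose $i_c\in c$, and let $e_c=\sum_{i\in c}e_i$. Then $e_c=e_ce_c^\circ=e_c^\circ$. Consider the row
$$
\xi=\sum\nolimits_ce_c\ot\bigl((u^{i_c}_{11})^*,\ldots,(u^{i_c}_{n_{i_c}1})^*,0,\ldots,0\bigr)
$$
of length $r=\max n_i$. It satisfies $\xi\xi^*=1$ and $\xi^\circ=\xi$. By \eqref{eq:rule}, $X_0=U\xi$ satisfies \eqref{eq:coiso} and $X_0X_0^{\circ*}=V_U$. The entries of $X_0$ are products $u^i_{ab}(u^{i_c}_{k1})^*$ with $i\in c$. By the proof of Theorem \ref{thm:finite}, they are polynomials in the coefficients of $V_U$.

Given $V$, let $\phi_x$ be the representation of $\QG(\B_I,J_I)$ corresponding to $V(x)$, and put $X(x)=(\id\ot\phi_x)(X_0)$. The entries of $X(x)$ are fixed polynomials in the entries of $V(x)$. Hence $X\in\B\bx B(K^r,K)$. It satisfies \eqref{eq:coiso} and $XX^{\circ*}=V$, so $V$ is a gauge family of $\B$. Now apply Theorem \ref{thm:gauge} and Cor.~\ref{cor:char}.
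\end{proof}

The group of characters can be strictly larger than $\G(\B,J)$. Take $M=SO(3)$ and $\A_I=\HH_I=M_2(\C)$. The identity map $M\to PU(2)$ is a character. It has no lift to $U(2)$, because $\pi_1(U(2))$ is torsion free.

\subsection{Examples}

For the five Einstein--Yang--Mills triples (i)--(v) of \cite[Sec.~4.1]{BDDD}, Theorem \ref{thm:finite} gives respectively
$$
PA_u(n)\;,\quad PA_u(n)\;,\quad PA_u(2n)\;,\quad PA_u(n)*PA_u(n)\;,\quad PA_u(n,n)\;.
$$
In the last two cases $\B=M_n(\C)\oplus M_n(\C)$, and $J$ preserves, respectively exchanges, the summands. The triple on $\A^{\mathrm{ev}}=\Q\oplus\Q\oplus M_4(\C)$ of \cite[Sec.~4.2]{BDDD} has one component and gives $PA_u(2,2,4)$.

In the Standard Model, an element $(\lambda,q,m)$ of $\A_F=\C\oplus\Q\oplus M_3(\C)$ acts through the four blocks $\lambda,\bar\lambda,q,m$. Hence $\B_F=\C\oplus\C\oplus M_2(\C)\oplus M_3(\C)$. Each of $\lambda,\bar\lambda,q$ is adjacent to $m$, through the quarks, so there is one component.

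\begin{cor}
The quantum gauge group of the finite triple of the Standard Model is
$$
\QG(\A_F,J_F)\simeq A_u(1)*A_u(2)*A_u(3)\;.
$$
Its group of characters is $U(1)\times U(2)\times U(3)$.
\end{cor}

This group has dimension one more than $\G(\A_F,J_F)=(U(1)\times SU(2)\times U(3))/\Z_2$. In \cite[Prop.~4.10]{BDDD} the quantum gauge group is described as the projective version of $C(U(1))*C(SU(2))*A_u(3)$. Since both $\lambda$ and $\bar\lambda$ act on $\HH_F$, that projective version has to be taken for a fundamental corepresentation containing both the generator of $C(U(1))$ and its adjoint.

\section{Quantum automorphisms of real $C^*$-algebras}\label{sec:5}

Let $\A$ be a real $C^*$-algebra and $Q$ a CQG. A \emph{real coaction} is a coassociative $*$-homomorphism $\alpha:\A_\C\to\A_\C\ot Q$ such that $\alpha(\A_\C)(1\ot Q)$ spans a dense subspace and $(\sigma\ot*)\alpha=\alpha\sigma$. The last condition means that $\tau$ commutes with all maps $(\id\ot\omega)\alpha$. In contrast with \cite[Def.~5.2]{BDDD}, we do not assume an invariant trace. The coaction is \emph{faithful} if the coefficients $\alpha(a)_f$ generate $Q$.

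Let $Q_0$ be the canonical Hopf $*$-subalgebra of $Q$. By \cite{Pod}, the spectral subspaces span a dense $*$-subalgebra $\A_0\subset\A_\C$ on which $\alpha$ is a coaction of $Q_0$. In particular, both $\alpha(\A_0)(1\ot Q_0)$ and $(1\ot Q_0)\alpha(\A_0)$ span $\A_0\oa Q_0$. The spectral projections have the form $(\id\ot\omega)\alpha$, so $\tau(\A_0)=\A_0$. On $\A_0$ we write $\alpha(a)=a_0\ot a_1$, with summation understood.

\subsection{Prime algebras}

We will use a theorem of Mathieu \cite{Mat}: if finitely many elements of a prime complex $C^*$-algebra satisfy $\sum_ia_ibc_i=0$ for all $b$, then $\sum_ia_i\ot c_i=0$. The idea of computing a triple product in two ways comes from \cite[Lemma 5.6]{BDDD}.

\begin{lemma}\label{lem:prime}
Let $\alpha$ be a real coaction and $\pp$ a closed prime ideal of $\A$. The coefficients $\alpha(a)_f$, with $a\in\A_\C$ and $f$ vanishing on $\pp_\C$, commute with each other.
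\end{lemma}

\begin{proof}
Let $a,b,c\in\A_0$. Applying $\tau\ot\id$ to $\alpha(\tau(ab))=\alpha(\tau b)\alpha(\tau a)$ gives
\begin{equation}\label{eq:op}
\alpha(ab)=a_0b_0\ot b_1a_1\;.
\end{equation}
Hence $\alpha(abc)=\alpha(ab)\alpha(c)=a_0b_0c_0\ot b_1a_1c_1$. Applying \eqref{eq:op} to the pair $(a,bc)$ gives instead $\alpha(abc)=a_0b_0c_0\ot b_1c_1a_1$. So the linear map $b\ot q\mapsto a_0bc_0\ot q[a_1,c_1]$ vanishes on $(1\ot Q_0)\alpha(\A_0)$, and therefore on $\A_0\oa Q_0$. By continuity,
\begin{equation}\label{eq:comm}
a_0bc_0\ot[a_1,c_1]=0\qquad\text{for all }b\in\A_\C\;.
\end{equation}

By Zorn's lemma, choose a closed ideal $N\supset\pp_\C$ of $\A_\C$ which is maximal subject to $N\tau(N)\subset\pp_\C$, that is, $N\cap\tau(N)=\pp_\C$. We check that $N$ is prime. Suppose that closed ideals $N_1,N_2\supsetneq N$ satisfy $N_1N_2\subset N$. The ideals $N_k\cap\tau(N_k)$ are complexifications of ideals of $\A$ strictly containing $\pp$. Their product lies in $N\cap\tau(N)=\pp_\C$, which is impossible.

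Apply Mathieu's theorem to the slices of \eqref{eq:comm} in $\A_\C/N$. We find that $a_0\ot c_0\ot[a_1,c_1]$ vanishes in $(\A_\C/N)\oa(\A_\C/N)\oa Q_0$. So the coefficients $\alpha(a)_f$ with $f\in N^\perp$ commute, first for $a\in\A_0$ and then for all $a$. Since $\alpha(a)_{f\circ\tau}=\alpha(\tau a)_f$, the functionals in $\tau(N)^\perp$ give the same set of coefficients. Finally, $\A_\C/\pp_\C$ embeds in $\A_\C/N\oplus\A_\C/\tau(N)$, so that $\pp_\C^\perp=N^\perp+\tau(N)^\perp$.
\end{proof}

The set of all coefficients is self-adjoint. Taking $\pp=0$ we obtain the following theorem, which covers in particular all simple real $C^*$-algebras.

\begin{thm}\label{thm:prime}
If a CQG $Q$ has a faithful real coaction on a prime real $C^*$-algebra, then $Q\simeq C(G)$ for a compact group $G$.
\end{thm}

\subsection{Finite-dimensional algebras}

Let $\Gamma$ be a compact group. Bichon's free wreath product $C(\Gamma)*_wA_s(k)$ \cite{Bic} is the universal $C^*$-algebra generated by the images of $*$-homomorphisms $\nu_{xy}$ of $C(\Gamma)$, for $1\leq x,y\leq k$, such that $(\nu_{xy}(1))$ is a magic unitary. These homomorphisms need not be unital. The coproduct is $\Delta\nu_{xy}=\sum_z(\nu_{xz}\ot\nu_{zy})\Delta$. The usual presentation is obtained by putting $p_{xy}=\nu_{xy}(1)$ and $\nu_x=\sum_y\nu_{xy}$.

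\begin{thm}\label{thm:aut}
Let $\A=\bigoplus_tS_t^{\oplus k_t}$, where the $S_t$ are pairwise nonisomorphic simple finite-dimensional real $C^*$-algebras. Every real coaction on $\A$ preserves the trace of $\A_\C$, and the universal CQG with a real coaction on $\A$ is
$$
A_{aut,\R}(\A)\simeq *_t\,\bigl(C(\mathrm{Aut}\,S_t)*_wA_s(k_t)\bigr)\;.
$$
Here $\mathrm{Aut}\,S$ is $PO(n)$, $PU(n)\rtimes\Z_2$ or $PSp(n)$, for $S=M_n(\R)$, $M_n(\C)$ or $M_n(\Q)$ respectively.
\end{thm}

\begin{proof}
Let $\alpha$ be a real coaction of $Q$. Here $\A_0=\A_\C$. For $z$ central, compare $\alpha(z)\alpha(b)$ with the expression for $\alpha(bz)$ given by \eqref{eq:op}. This yields $[z_0,b_0]\ot z_1b_1=0$. Since $\alpha(\A_\C)(1\ot Q_0)$ spans $\A_\C\oa Q_0$, we get $[z_0,b]\ot z_1=0$ for all $b$. So $\alpha$ preserves the centre, and also its $\tau$-fixed part.

That part is spanned by the units $e_x$ of the simple summands $\A_x$ of $\A$. By \cite{Wan98}, $\alpha(e_y)=\sum_xe_x\ot p_{xy}$ for a magic unitary $(p_{xy})$, and the antipode maps $p_{xy}$ to $p_{yx}$. For $b\in(\A_y)_\C$ put $\alpha_{xy}(b)=(e_x\ot1)\alpha(b)$. This is a $*$-homomorphism, and it vanishes if $p_{xy}=0$.

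Suppose that $p_{xy}\neq0$. By Lemma \ref{lem:prime} with $\pp=(1-e_x)\A$, the coefficients of $\alpha_{xy}$ generate a commutative $C^*$-algebra $Q_{xy}$ with unit $p_{xy}$. For each character $\chi$ of $Q_{xy}$, the map $(\id\ot\chi)\alpha_{xy}$ commutes with $\sigma$. It thus restricts to a unital $*$-homomorphism $\A_y\to\A_x$, which is injective by simplicity. As $p_{yx}\neq0$ too, the two algebras have the same dimension and the map is an isomorphism. So $\A_x$ and $\A_y$ are copies of the same $S_t$, and we have a continuous map from the spectrum of $Q_{xy}$ to $\mathrm{Aut}\,S_t$. Dually, there is a $*$-homomorphism $\nu_{xy}:C(\mathrm{Aut}\,S_t)\to Q$ with
\begin{equation}\label{eq:wreath}
\nu_{xy}(1)=p_{xy}\;,\qquad\alpha_{xy}=(\id\ot\nu_{xy})\,\alpha_t\;,
\end{equation}
where $\alpha_t$ is the natural coaction of $C(\mathrm{Aut}\,S_t)$ on $(S_t)_\C$. Setting $\nu_{xy}=0$ when $p_{xy}=0$, we obtain a $*$-homomorphism from the stated free product to $Q$.

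Conversely, use \eqref{eq:wreath} to define $\alpha$ on the free product, with $\alpha_{xy}=0$ when $\A_x\not\simeq\A_y$. The relations on the rows of the magic unitaries make $\alpha$ a unital $*$-homomorphism, and those on the columns make it trace preserving. It is real because each $\alpha_t$ is real. It is coassociative by the formula for $\Delta\nu_{xy}$, and counital, which gives the density condition. Its coefficients generate the free product, since those of $\alpha_t$ generate $C(\mathrm{Aut}\,S_t)$. Hence the homomorphism to $Q$ constructed above is the only one intertwining the coactions, and it respects the coproducts. This proves universality, and with it the invariance of the trace under every real coaction.
\end{proof}

For the two algebras of particle physics this gives
\begin{align*}
A_{aut,\R}(\A_F)&\simeq C(\Z_2)*C(SO(3))*C(PU(3)\rtimes\Z_2)\;,\\
A_{aut,\R}(\A^{\mathrm{ev}})&\simeq\bigl(C(SO(3))*_wA_s(2)\bigr)*C(PU(4)\rtimes\Z_2)\;.
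\end{align*}

\end{document}
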